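\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\QR}{\bar{\mathbb Q}_{\mathbb R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof :} }
\newcommand{\eop}{\hfill$\Box$\vspace{4mm}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\begin{document}
\title{A question of Prasad: Diophantine approximation on linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Prasad proved, assuming Schanuel's conjecture, that the closure of a
finitely generated group of rational points of an anisotropic torus, taken
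modulo an arithmetic subgroup, comes from a subtorus. He asked whether the
torus can be replaced by an anisotropic reductive group, and the rational
points by real algebraic points. We treat both questions. Let $F$ be a finitely
generated group of rational points of any linear algebraic group $G$, whose
connected Zariski closure has no rational characters. We prove unconditionally
that the closure of $F$ in $\Gamma\backslash G(\R)$ is homogeneous, and that
its algebraicity is decided in a torus quotient. Under Schanuel's conjecture it
is always algebraic. For algebraic points the statement is false, already for
a torus of dimension 4. Under Schanuel's conjecture we find all the anisotropic
reductive groups for which it is true.
\end{abstract}

B. Mazur [M] asked what the Euclidean closure of a set of rational points can
look like. On an abelian variety one expects the closure of a group of rational
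points to be, up to finite index, the group of real points of an abelian
subvariety. D. Prasad [P1] formulated the parallel statement for tori. He
deduced it from the following case of Schanuel's conjecture, which is the only
case we use.

\begin{conj}(Schanuel) Logarithms of algebraic numbers which are linearly
independent over $\Q$ are algebraically independent.
\end{conj}

\begin{thm}(Prasad) Assume conjecture 1. Let $S$ be an anisotropic torus over
$\Q$, $\Gamma$ an arithmetic subgroup, and $F$ a finitely generated subgroup
of $S(\Q)$. Then the identity component of the closure of $\Gamma F$ in $S(\R)$
is $T(\R)^0$ for a subtorus $T$ defined over $\Q$.
\end{thm}

A proof of Schanuel's conjecture has recently been announced in [O]; see [Fe]
for an account. We have not checked that proof, and we keep conjecture 1 as a
hypothesis wherever it is needed. If the proof is confirmed, all our results
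become unconditional.

Theorem 1 has two other restrictions: the group is commutative, and the points
are rational. Section 5 of [P1] suggests that both can be removed, and points
out that the second is open for tori even if one grants Schanuel's conjecture.
The suggestion is repeated for semisimple groups in [P2]. The closest result
that we know is the theorem of Benoist and Quint [BQ], by which all orbit
closures of $F$ on a finite volume quotient are homogeneous if the Zariski
closure of $\Ad F$ is semisimple with no compact factor; see also [EL]. That
theorem allows arbitrary real points. It does not apply when this Zariski
closure has a compact factor or a non-trivial radical, and it does not decide
the algebraicity of a toral part. We make no use of it.

\section{The conjecture about algebraic groups}

Let $G$ be a linear algebraic group over $\Q$, and $\Gamma\subset G(\Q)$ an
arithmetic subgroup. For a subgroup $F$ of $G(\R)$, let $\overline{\Gamma F}$
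be the Euclidean closure of the set $\Gamma F$. We call $\overline{\Gamma F}$
{\it homogeneous} if there is a closed connected subgroup $L$ of $G(\R)$ such
that $\Gamma\backslash\overline{\Gamma F}$ is a finite union of closed
$L$-orbits, each with a finite invariant measure. The group $L$ is then the
connected component of $1$ in $\overline{\Gamma F}$. We call
$\overline{\Gamma F}$ {\it algebraic} if moreover $L=H(\R)^0$ for an algebraic
subgroup $H$ defined over $\R$, and {\it algebraic over $\Q$} if $H$ can be
taken over $\Q$. Write $\QR$ for the field of real algebraic numbers. With
connected components taken into account, the suggestion of [P1] reads as follows.

\begin{conj}(Prasad) Let $G$ be a connected reductive group, anisotropic over
$\Q$, and $F$ a finitely generated subgroup of $G(\QR)$. Then
$\overline{\Gamma F}$ is algebraic over $\Q$.
\end{conj}

Our first theorem is unconditional, and $G$ is arbitrary in it.

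\begin{thm} Let $F$ be a finitely generated subgroup of $G(\Q)$, and $Z$ the
identity component of its Zariski closure. Suppose that $Z$ has no non-trivial
character defined over $\Q$. Let $\nu:Z\rightarrow A$ be the largest quotient
of $Z$ which is a torus.

(a) $\overline{\Gamma F}$ is homogeneous. Its group $L$ lies in $Z(\R)$ and is
normalised by $F$.

(b) The Zariski closure $H$ of $L$ is the smallest connected normal
$\Q$-subgroup of $Z$ such that a subgroup of finite index of $F\cap Z$ maps
into an arithmetic subgroup of $Z/H$.

(c) $\nu(L)$ is the identity component of the closure of
$\Gamma_A\,\nu(F\cap Z)$, for $\Gamma_A$ an arithmetic subgroup of $A$. One has
$L=H(\R)^0$ if and only if $\nu(L)=\nu(H)(\R)^0$.
\end{thm}

If $A(\R)$ is compact, or if $\dim A=1$, every closed connected subgroup of
$A(\R)$ is algebraic. This gives:

\begin{cor} If $A(\R)$ is compact or $\dim A=1$, in particular if $Z$ is
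semisimple or perfect, then $\overline{\Gamma F}$ is algebraic over $\Q$.
\end{cor}

In general we obtain the following extension of theorem 1.

\begin{thm} Assume conjecture 1. For every $G$ and $F$ as in theorem 2,
$\overline{\Gamma F}$ is algebraic over $\Q$, with $L=H(\R)^0$. In particular
conjecture 2 holds for all $G$ when $F\subset G(\Q)$.
\end{thm}

We turn to algebraic points. Let $G$ be connected, reductive and anisotropic
over $\Q$, with connected centre $S$. For an irreducible complex representation
$\rho$ of ${\rm Gal}(\bar\Q/\Q)$, let $m(\rho)$ be its multiplicity in
$X_*(S)\otimes\C$, and let $d^+(\rho)$ be the dimension of the space of vectors
in $\rho$ fixed by complex conjugation. Consider the conditions:
\begin{enumerate}
\item[(i)] $[G,G](\R)$ is compact;
\item[(ii)] $m(\rho)<d^+(\rho)$ for every $\rho$ with $d^+(\rho)\geq 2$.
\end{enumerate}

\begin{thm} (a) If (i) or (ii) fails, there is a cyclic subgroup $F$ of
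$G(\QR)$ such that $\overline{\Gamma F}$ is not algebraic.

(b) Assume conjecture 1. If (i) and (ii) hold, then $\overline{\Gamma F}$ is
algebraic for every finitely generated subgroup $F$ of $G(\QR)$.

(c) Assume conjecture 1. Then conjecture 2 holds for $G$ if and only if $G$ is
a torus satisfying (ii) which is isogenous to $S_1\times S_2^a$, where $S_1$ is
split over $\R$, $S_2$ is the norm 1 torus of an imaginary quadratic field, and
$a\geq 0$.
\end{thm}

\noindent{\bf Remark 1:} The hypothesis on $Z$ in theorems 2 and 3 is automatic
when $\Gamma\backslash G(\R)$ is compact, since $G$ then contains no $\Q$-split
torus. It cannot be dropped: the powers of ${\rm diag}(2,1/2)$ have infinite
discrete image in ${\rm SL}_2(\Z)\backslash{\rm SL}_2(\R)$.

\vspace{4mm}

\noindent{\bf Remark 2:} We do not remove conjecture 1 from theorem 3. By
theorem 2(c), what is needed for a given $F$ is exactly the conclusion of
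theorem 1 for its image in $A$. For the norm 1 torus of a real cubic field this
already leads to the four exponentials problem, cf.\ [P1, Example 2].

\vspace{4mm}

\noindent{\bf Example 1:} Let $G$ be almost $\Q$-simple, for instance the
restriction of scalars of a special orthogonal group of signature $(n,1)$,
$n\geq4$, at one real place of a totally real field and definite at the others.
Let $F\subset G(\Q)$ be finitely generated and Zariski dense. By corollary 1,
either $F\cap\Gamma$ has finite index in $F$, or $\overline{\Gamma F}$ contains
all of $G(\R)^0$, including its compact factors.

\vspace{4mm}

\noindent{\bf Example 2:} Let $T$ be the norm 1 torus of a totally real cubic
field which is not Galois. Condition (ii) holds for $T$ and fails for
$T\times T$. The failure can be seen directly. Take independent totally
positive units $\epsilon,\eta$, with conjugates $\epsilon_j,\eta_j$. Their
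logarithmic vectors form a basis of the plane $T(\R)^0$. This identifies
$(T\times T)(\R)^0$ with $M_2(\R)$, and $M_2(\Z)$ is an arithmetic subgroup.
The algebraic point
$$x=\big((\epsilon_2,\epsilon_1,\epsilon_3),\,(\eta_2,\eta_1,\eta_3)\big)$$
becomes the matrix of a reflection, so it has trace $0$. Hence the group $L$
attached to $\langle x\rangle$ consists of matrices of trace $0$. It is not
trivial, as no non-zero power of $x$ is rational. But a non-trivial
$\Q$-subtorus of $T\times T$ contains some $\{(t^m,t^n)\}$ with
$(m,n)\neq(0,0)$, and the trace does not vanish on that group.

\section{Some lemmas about algebraic groups}

We use the following standard facts, cf.\ [PlR, Chapter 4]. A surjective
$\Q$-morphism takes arithmetic subgroups to arithmetic subgroups. If a connected
group has no non-trivial $\Q$-character, its arithmetic subgroups are lattices,
and they are cocompact if the group contains no $\Q$-split torus. They are
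Zariski dense if the group is almost $\Q$-simple with non-compact group of real
points. A rational point of a torus at which all characters take unit values
has a power in any given arithmetic subgroup.

\begin{lemma} Let $D$ be a connected commutative linear algebraic group over
$\Q$ with no non-trivial $\Q$-character. Let $\Delta$ be an arithmetic subgroup,
$F$ a finitely generated subgroup of $D(\Q)$, and $C$ the identity component of
$\overline{\Delta F}$.

(a) $C$ depends only on the commensurability classes of $\Delta$ and $F$.

(b) $C/(C\cap\Delta)$ is compact, and $F\cap\Delta C$ has finite index in $F$.

(c) $C\cap D(\Q)$ is dense in $C$, and $C$ lies in the maximal torus of $D$.
\end{lemma}

\pf A subgroup of finite index in $\Delta F$ has closure of finite index in
$\overline{\Delta F}$, which gives (a). Part (b) holds because
$\overline{\Delta F}/\Delta$ is a compact Lie group whose identity component is
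the image of $C$. Since $C$ is open in $\overline{\Delta F}$, the group
$C\cap\Delta F$ is dense in $C$. Finally, the quotient of $D$ by its maximal
torus is a vector group. The image of $\Delta F$ in it is a finitely generated
group of rational vectors, hence discrete. \eop

For $f\in G(\Q)$, let $D_f$ be the identity component of the Zariski closure of
$\langle f\rangle$. Call $f$ {\it anisotropic} if $D_f$ has no non-trivial
$\Q$-character. In that case let $C_f$ be the group given by lemma 1 for $D_f$
and $\langle f\rangle\cap D_f$. By lemma 1(a),
$$gC_fg^{-1}=C_{gfg^{-1}}\qquad\mbox{for } g\in G(\Q).$$
The next lemma is where the rationality of $F$ is essential.

\begin{lemma} If $F\subset G(\Q)$ is a subgroup and $f\in F$ is anisotropic,
then $\overline{\Gamma F}\,C_f=\overline{\Gamma F}$.
\end{lemma}

\pf For $g\in F$, the group $\Delta=g^{-1}\Gamma g\cap D_f$ is arithmetic in
$D_f$, and $\Gamma g\Delta\langle f\rangle=\Gamma g\langle f\rangle\subset
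\Gamma F$. By lemma 1(a), $\Gamma gC_f\subset\overline{\Gamma F}$. Thus
$\Gamma FC_f\subset\overline{\Gamma F}$, and we take closures. \eop

In the next two lemmas $Z$ is a connected group with no non-trivial
$\Q$-character, and $F\subset Z(\Q)$ is finitely generated and Zariski dense.
The first is a simple case of the method of G. Prasad and Rapinchuk [PrR], and
is trivial when $Z$ contains no $\Q$-split torus. The second follows an argument
of Bass [B].

\begin{lemma} There is a coset $f_0F_0$ of a subgroup $F_0$ of finite index in
$F$ all of whose elements are anisotropic.
\end{lemma}

\pf Let $Z'$ be the adjoint group of the quotient of $Z$ by its radical, and
$A$ the largest torus quotient of $Z$. The kernel of $Z\rightarrow Z'\times A$
has unipotent identity component, and $A$ is anisotropic. So $f$ is anisotropic
as soon as the image of $D_f$ in $Z'$ is an anisotropic torus. We may assume
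$Z'\neq1$.

Choose a prime $q$ such that the image of $F$ in $Z'(\Q_q)$ has compact closure
$K$. The Lie algebra of $K$ is stable under $F$, so it is a sum of simple
factors of $\Lie Z'(\Q_q)$. If a factor were missing, $K$ would have finite
image in the corresponding factor of $Z'$, contrary to Zariski density. Hence
$K$ is open.

A semisimple group over $\Q_q$ has a maximal torus $T$ which is anisotropic over
$\Q_q$ [PlR, Theorem 6.21]. The conjugates of the regular elements of $T(\Q_q)$
form an open subset of $Z'(\Q_q)$ which meets $K$. This subset therefore
contains a coset of an open subgroup $K_0$ of $K$, represented by some
$f_0\in F$. Let $F_0$ be the inverse image of $K_0$ in $F$. For $f\in f_0F_0$
the image of $D_f$ lies in a conjugate of $T$, so it is an anisotropic
torus. \eop

\begin{lemma} Let $V$ be a representation of $Z$ over $\Q$ in which every
anisotropic element of $F$ has integral trace. Then a subgroup of finite index
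in $F$ preserves a lattice in $V$.
\end{lemma}

\pf Take $f_0F_0$ as in lemma 3. Let $V'$ be the direct sum of the composition
factors of $V$, and ${\cal A}\subset\End V'$ the algebra spanned by $F$. It is
semisimple, so its trace form is non-degenerate. As $f_0F_0$ is Zariski dense,
${\cal A}$ has a basis $a_1,\dots,a_n$ coming from $f_0F_0$. For $f\in F_0$ we
have $\tr(a_if)\in\Z$ for all $i$. So the image of $F_0$ lies in a lattice of
${\cal A}$, and $F_0$ preserves a lattice in each composition factor.

In a suitable basis of $V$, therefore, $F_0$ is block triangular with integral
diagonal blocks. Conjugation by a matrix which is scalar on each block clears
the denominators of a finite symmetric set of generators of $F_0$. \eop

\section{Reduction to tori}

In this section we prove theorem 2. Let $L$ be the closure of the group
generated by the $C_f$, as $f$ runs over the anisotropic elements of $F\cap Z$.
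It is connected, and is normalised by $F$.

By Chevalley's theorem and the hypothesis on characters, $Z$ is the stabiliser
of a rational vector in a representation of $G$. The $\Gamma$-orbit of this
vector is discrete, so the cosets $\gamma Z(\R)$, $\gamma\in\Gamma$, form a
locally finite family. Hence the closure of $\Gamma(F\cap Z)$ is $\Gamma$ times
the closure of $(\Gamma\cap Z)(F\cap Z)$. Since $F\cap Z$ has finite index in
$F$, and $F$ normalises $L$, we may assume that $G=Z$. By lemma 2,
\begin{equation}\label{inv}
\Gamma FL\subset\overline{\Gamma F}.
\end{equation}

\noindent{\it Step 1: $L$ is central modulo an algebraic subgroup.} The Lie
algebra ${\mathfrak l}$ of $L$ is stable under $F$, hence under $Z(\R)$. So $L$
is normal in $Z(\R)$. Its Zariski closure $H$ is connected and normal. It is
defined over $\Q$, because the rational points of $L$ are dense in $L$ by lemma
1(c). Put $N=[Z,H]$.

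The connected group $L$ acts trivially on $\Lie Z(\R)/{\mathfrak l}$, since
${\mathfrak l}$ is an ideal. So does $H$, and therefore
$$\Lie N(\R)=[\Lie Z(\R),\Lie H(\R)]\subset{\mathfrak l}.$$
Thus $N(\R)^0\subset L$. Let $p:Z\rightarrow Z_1=Z/N$ be the quotient map, and
$\Gamma_1=p(\Gamma)$. The group $p(H)$ is central in $Z_1$. It is a torus,
because each $C_f$ lies in a torus.

\vspace{2mm}
\noindent{\it Step 2: $\Gamma L$ is closed.} By lemma 1(b), a product of
finitely many of the central groups $p(C_f)$ is compact modulo its intersection
with $\Gamma_1$. In particular it is closed. Such a product of the largest
possible dimension contains every $p(C_f)$, so it equals $p(L)$. Hence $p(L)$ is
compact modulo $p(L)\cap\Gamma_1$, and $\Gamma_1p(L)$ is a closed subgroup.

Its inverse image in $Z(\R)$ is $\Gamma LN(\R)$. In this closed group $L$ has
countable index, so $L$ is its identity component. Therefore $\Gamma L$ is an
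open, hence closed, subgroup of $\Gamma LN(\R)$, and its index is finite. As $L$
is normal, $\Gamma$ is a lattice and $\Gamma L$ is closed, $\Gamma\cap L$ is a
lattice in $L$ [Ra, Theorem 1.13].

\vspace{2mm}
\noindent{\it Step 3: a subgroup of finite index in $F$ lies in $\Gamma L$.} By
lemma 1(b), an anisotropic $f\in F$ has a power in $\Gamma L$. Since $p(L)$ is
central, a power of $\Ad p(f)$ lies in $\Ad\Gamma_1$. The eigenvalues of
$\Ad p(f)$ are then algebraic integers, and its trace is in $\Z$. We apply lemma
4 to $\Lie Z_1$, and use that $\Ad\Gamma_1$ is arithmetic in $\Ad Z_1$. This
gives a subgroup $F_1$ of finite index in $F$ with
$$p(F_1)\subset\Gamma_1R,$$
where $R$ is the group of real points of the centre of $Z_1$.

The group $\Gamma_1p(L)$ is normal in $\Gamma_1R$, with abelian quotient. The
anisotropic elements of $F_1$ have finite order in this quotient. By lemma 3,
applied to $F_1$, they generate a subgroup of finite index in $F_1$. So the
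finitely generated group $F_1$ has finite image in the quotient. Thus a subgroup
of finite index in $F$ lies in $\Gamma LN(\R)$, and a smaller one, say $F_2$,
lies in $\Gamma L$.

Write $F=\bigcup F_2g_i$, a finite union. Then
$\Gamma FL=\bigcup\Gamma Lg_i=\bigcup\Gamma g_iL$ is closed. By (\ref{inv}) it
equals $\overline{\Gamma F}$, which proves (a).

\vspace{2mm}
\noindent{\it Step 4: the group $H$.} In $Z/H$, the image of $F_2$ lies in the
image of $\Gamma$. Suppose that $H'$ is another subgroup with the property in
(b). Then $\Gamma F$ has closed and discrete image in $(Z/H')(\R)$. The
connected subset $L$ of $\overline{\Gamma F}$ maps to the identity, so
$H\subset H'$. This proves (b).

The map $\nu$ factors through $p$. Put $\Gamma_A=\nu(\Gamma)$. By step 2,
$\Gamma_A\nu(L)$ is a closed group with identity component $\nu(L)$. It contains
$\nu(F_2)$, and it is contained in the closure of $\Gamma_A\nu(F)$. This gives
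the first assertion of (c). A central torus of $Z_1$ maps to $A$ with finite
kernel, so
$$\dim L-\dim N=\dim\nu(L),\qquad \dim H-\dim N=\dim\nu(H).$$
The second assertion follows. \eop

\section{Schanuel's conjecture implies conjecture 2 for rational points}

Theorem 3 follows at once from theorem 2(c) and theorem 1 applied to $A$, since
$\nu(H)$ is the Zariski closure of $\nu(L)$. The proof of theorem 1 is written
out in [P1] for totally real splitting fields. We include a short version valid
in general, because we need the same notation for algebraic points. Reading a
matrix of logarithms as the generic point of a rational space of matrices is a
familiar device, cf.\ Roy [Ro].

Let $S$ be an anisotropic torus, split by a finite Galois extension
$E\subset\C$ of $\Q$ with group $\Sigma$. Let $c\in\Sigma$ be complex
conjugation, and put
$$X=X_*(S)\otimes\Q,\qquad e^\pm=(1\pm c)/2,\qquad X^\pm=e^\pm X,\qquad
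\tau=2\pi i.$$
Let $B$ be the image of $\Q[\Sigma]$ in $\End X$, and let $B^+=e^+Be^+$, a
semisimple algebra acting faithfully on $X^+$. The Lie algebra of $S(\R)$ is
$${\mathfrak s}=X^+_\R\oplus iX^-_\R\subset X_\C.$$
The second summand is the Lie algebra of the maximal compact torus $S_c(\R)$.
The set ${\mathfrak s}\cap\exp^{-1}(\Gamma)$ is a lattice in ${\mathfrak s}$.
Let $\Lambda$ be its $\Q$-span.

\begin{lemma} There is an invertible element $u=P+Q+\tau e^-$ of $B_\C$, with
$P\in B^+\otimes\R$ and $Q\in e^-Be^+\otimes i\R$, such that $\Lambda=uX$. The
coordinates of $P$ and $Q$ in rational bases are rational combinations of
logarithms of units of $E$. Together with $\tau$ they are linearly independent
over $\Q$.
\end{lemma}

\pf By the unit theorem of Dirichlet and Herbrand, there is a unit $\epsilon$
fixed by $c$ such that, in any multiplicative relation among the
$\sigma\epsilon$, $\sigma\in\Sigma/\langle c\rangle$, all exponents are equal.
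After squaring $\epsilon$, we can choose logarithms $\ell_\sigma$ of
$\sigma\epsilon$ with $\ell_{\sigma c}=\ell_\sigma$ and
$\ell_{c\sigma}=\overline{\ell_\sigma}$. Put
$$w=\sum_{\sigma\in\Sigma}\ell_\sigma\,\sigma\in B_\C,\qquad P=e^+w,\qquad
Q=e^-w.$$
Then $w=we^+$ and $c\bar w=w$. So $P$ is real, $Q$ is imaginary, and
$wX\subset{\mathfrak s}$.

Let $\xi$ be a rational linear form on $Be^+$ with $\xi(w)\in\Q\tau$. Then
$\xi(\sigma e^+)$ does not depend on $\sigma$. Since $S$ is anisotropic,
$\sum\sigma=0$ in $B$, and hence $\xi=0$. This proves the linear independence.
It also shows that $wv\in\tau X$, with $v\in X^+$, forces $v=0$. So $u$ is
injective on $X$.

For a cocharacter $v$, the point $\exp(wv)$ is the norm of $v(\epsilon)\in S(E)$,
so it has a power in $\Gamma$. Therefore $uX=wX^++\tau X^-\subset\Lambda$, and
equality holds by dimension. As $\Lambda$ spans $X_\C$, $u$ is invertible. \eop

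For $x=\exp y$ with $y\in{\mathfrak s}$, let $L_x$ be the identity component of
$\overline{\Gamma\langle x\rangle}$. Put $\theta=u^{-1}y\in X_\R$. Let $Y$ be the
common kernel of the rational linear forms $h$ on $X$ with $h(\theta)\in\Q$.
Equivalently, $Y$ is the smallest subspace of $X$ with $\theta\in X+Y_\R$.
Kronecker's theorem says that
\begin{equation}\label{kr}
\Lie L_x=uY_\R.
\end{equation}
If $X_0\subset X$ is a $\Sigma$-stable subspace, corresponding to a
$\Q$-subtorus $T$, then $u$ preserves $X_{0,\C}$, and $uX_{0,\R}=\Lie T(\R)$.

\vspace{4mm}
\noindent{\bf Proof of theorem 1 :} The identity component of
$\overline{\Gamma F}$ is the product of those attached to the generators of
$F$. So it is enough to treat one rational point $x=\exp y$. Regard $x$ as an
element of $X_*(S)\otimes E^*$. Write its image in $X\otimes(E^*/{\cal O}_E^*)$
as $\sum v_j\otimes\alpha_j$, with $\alpha_j\in E^*$ and as few terms as
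possible. Then the $\alpha_j$ are independent modulo units. The span $X_0$ of
the $v_j$ is $\Sigma$-stable, because the tensor is invariant. Let $T$ be the
corresponding subtorus. All characters of $S/T$ take unit values at $x$, so
$L_x\subset T(\R)$.

Let $k$ be the field generated by all logarithms of units of $E$. We have
$u\in B\otimes k$, and $y=y_0+\sum(\log\alpha_j)v_j$ with $y_0\in X\otimes k$.
By conjecture 1, the numbers $1$ and $\log\alpha_j$ are linearly independent
over $k$. If
$$h(\theta)=h(u^{-1}y_0)+\sum h(u^{-1}v_j)\log\alpha_j$$
is rational, then $h(u^{-1}v_j)=0$ for all $j$, so $h$ vanishes on $X_0$. Hence
$X_0\subset Y$, and $L_x=T(\R)^0$ by (\ref{kr}). \eop

In what follows we need the components of $y$ and $\theta$ along $X^\pm$. The
equation $y=u\theta$ reads
\begin{equation}\label{blocks}
y^+=P\theta^+,\qquad y^-=Q\theta^++\tau\theta^-.
\end{equation}
Put $Y^+=e^+Y$. This is the common kernel of the rational linear forms on $X^+$
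which take a rational value at $\theta^+$. The point $x$ is algebraic precisely
when the coordinates of $y$ are logarithms of algebraic numbers. Those of $y^+$
are then real, and those of $y^-$ imaginary.

\section{Counter-examples with algebraic points}

In this section we prove theorem 4(a). No conjecture is used.

\vspace{4mm}
\noindent{\it Suppose that (i) fails.} We use the classical construction of an
orbit which is asymptotic to compact sets in both directions. Let $G_1$ be an
almost $\Q$-simple factor of $[G,G]$ with $G_1(\R)$ non-compact, and choose
$\gamma\in\Gamma\cap G_1$ of infinite order. It is semisimple, as $G$ is
anisotropic. By Kronecker's theorem on algebraic integers, $\Ad\gamma$ has an
eigenvalue of modulus $>1$.

Let $U^+,M,U^-$ be the connected subgroups of $G_1$ whose Lie algebras are the
sums of the eigenspaces for the eigenvalues of modulus $>1$, $=1$, $<1$. They
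are defined over $\QR$. The groups $MU^\pm$ are opposite proper parabolic
subgroups, and multiplication $M\times U^-\times U^+\rightarrow G_1$ is an open
immersion. By Zariski density there is $\delta\in\Gamma\cap G_1$ with
$$\delta=zn'n^{-1},\qquad z\in M(\QR),\quad n'\in U^-(\QR),\quad
1\neq n\in U^+(\QR).$$
Let $F$ be generated by $n\gamma n^{-1}$. Its image in $\Gamma\backslash G(\R)$
is the right translate by $n^{-1}$ of the sequence $x_k=\Gamma n\gamma^k$,
$k\in\Z$. We have
$$x_k=\Gamma\,(\gamma^{-k}n\gamma^k)
=\Gamma\,(\gamma^{-k}z\gamma^k)(\gamma^{-k}n'\gamma^k).$$
Here $n_k=\gamma^{-k}n\gamma^k$ tends to $1$ as $k\rightarrow+\infty$, and
$\gamma^{-k}n'\gamma^k$ tends to $1$ as $k\rightarrow-\infty$. The hyperbolic
part of $\gamma$ centralises $M$, so the elements $\gamma^{-k}z\gamma^k$ stay in
a compact subset $\Omega$ of $M(\R)$, which we take to contain $1$. Thus all
limit points of the sequence lie in the image of $\Omega$.

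For large $k$ we have $n_k\notin\Gamma\Omega$. Otherwise infinitely many $n_k$
would lie in a single $\gamma'\Omega$. Then $1\in\gamma'\Omega$, so
$\gamma'\in M$, and $n_k\in M\cap U^+=\{1\}$, which is false. So the $x_k$ with
$k$ large give infinitely many isolated points in the closure of the sequence.
Hence $\overline{\Gamma F}$ is not even homogeneous.

\vspace{4mm}
\noindent{\it Suppose that (ii) fails.} For $x\in S(\R)^0$ the set
$\overline{\Gamma\langle x\rangle}\subset G(\R)$ is homogeneous, with group
$L_x$. We first note that if $L_x$ is algebraic, then $Y^+$ is stable under
$B^+$. Indeed, let $T$ be the identity component of the Zariski closure of
$\Gamma\cap L_x$. It is a $\Q$-subtorus, corresponding to some $X_0$, and
$T(\R)^0$ is a cocompact subgroup of $L_x$. So the Lie algebras of these two
groups have the same projection to $X^+_\R$. By (\ref{kr}) this means
$PY^+_\R=Pe^+X_{0,\R}$, that is, $Y^+=e^+X_0$.

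Now take $\rho$ with $m(\rho)\geq d^+(\rho)\geq2$. Write $W_\rho$ for the
subspace of $\rho$ fixed by $c$. Let $B_1$ be the simple factor of $B^+$ which
acts non-trivially on $W_\rho$. Over $\C$ it is the product of the algebras
$\End W_{\rho'}$, for $\rho'$ running over the Galois conjugates of $\rho$. So
$B_1$ is not commutative. The inequality $m(\rho)\geq d^+(\rho)$ shows that
there is an embedding of left $B^+$-modules $\iota:B_1\rightarrow X^+$.

Choose a non-central element $a\in B_1$, and let $P_1$ be the component of $P$
in $B_1\otimes\R$. Put
$$y=\iota(aP_1),\qquad x=\exp y.$$
The coordinates of $y$ are real logarithms of algebraic numbers, so
$x\in S(\QR)$. By (\ref{blocks}), $\theta^+=\iota(P_1^{-1}aP_1)$. Let
${\rm Tr}:B_1\rightarrow\Q$ be the trace of the regular representation. Since
${\rm Tr}(P_1^{-1}aP_1)={\rm Tr}(a)$ is rational, we get
$Y^+\subset\iota(\ker{\rm Tr})$.

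The trace form is non-degenerate, so $\ker{\rm Tr}$ contains no non-zero left
ideal. If $L_x$ were algebraic, we would therefore have $Y^+=0$. Then
$aP_1=P_1a'$ for some $a'\in B_1$. The coordinates of $P_1$ are linearly
independent over $\Q$, so $ab=ba'$ for all $b\in B_1$. This makes $a$ central, a
contradiction. \eop

\section{The positive result for algebraic points}

The next lemma shows that the invariance of the trace, used above, is the only
obstruction. It is a relative of the theorem of Frobenius on linear maps
preserving the determinant.

\begin{lemma} Let $W$ and $V$ be finite dimensional complex vector spaces, with
$\dim W=d$. Let $h_1,\dots,h_m$ be linear forms on $W$, and let
$\phi_1,\dots,\phi_m:\End W\oplus V\rightarrow W$ be linear maps. Suppose that
$d=1$ or $m<d$. If the rational function
$\sum_j h_j\big(b^{-1}\phi_j(b,t)\big)$ is constant, then so is
$\sum_j h_j\big(ab^{-1}\phi_j(b,t)\big)$ for every $a\in\End W$.
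\end{lemma}

\pf The case $d=1$ is clear, so let $m<d$. Put
$\psi=\sum\phi_j\otimes h_j$, a linear function of $(b,t)$ with values in
$\End W$. The two functions are $\tr(b^{-1}\psi)$ and $\tr(ab^{-1}\psi)$. It is
enough to show that $b^{-1}\psi$ is constant.

Choose a basis of $W$ whose last vector is killed by all the $h_j$. Let $b_j$
and $\psi_j$ be the columns of $b$ and $\psi$, so that $\psi_d=0$. For a vector
$v$, let $D_j(v)$ be the determinant of $b$ with its $j$-th column replaced by
$v$. By Cramer's rule the hypothesis is
$$\sum_{j<d}D_j(\psi_j)=\kappa\det b$$
for a constant $\kappa$. Write $\psi_j=\sum_i\alpha_{ij}b_i+\psi_j'(t)$, with
$\alpha_{ij}\in\End W$, and separate the terms by their degrees in
$b_1,\dots,b_d,t$. We find
$$D_j(\psi'_j(t))=0,\qquad D_j(\alpha_{ij}b_i)=0\ \ (i\neq j),\qquad
\sum_{j<d}D_j(\alpha_{jj}b_j)=\kappa\det b.$$
The first identity gives $\psi'_j=0$. The second shows that $\alpha_{ij}b_i$ is
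always proportional to $b_i$, so $\alpha_{ij}$ is a scalar for $i\neq j$. In the
third, fix $j<d$ and put $b_d=b_j$. Only the $j$-th term survives, and its
vanishing shows that $\alpha_{jj}$ is a scalar too. Hence $\psi=b\alpha$ for a
constant matrix $\alpha$. \eop

\begin{prop} Assume conjecture 1. Let $S$ be an anisotropic torus satisfying
(ii), and $x\in S(\R)^0$ an algebraic point. Then there is a $\Q$-subtorus $T$,
corresponding to a submodule of $BX^+$, such that $T(\R)^0\subset L_x$, and a
power of $x$ lies in $\Gamma\,T(\R)^0S_c(\R)$.
\end{prop}

\pf We first show that $Y^+$ is stable under $B^+$. Write $y^+=\phi(P,\mu)$,
where $\phi:B^+\oplus\Q^n\rightarrow X^+$ is $\Q$-linear, and where the
coordinates of $P$ and $\mu$ together are $\Q$-linearly independent logarithms
of algebraic numbers. By conjecture 1 they are algebraically independent. Since
$\theta^+=P^{-1}\phi(P,\mu)$, a rational linear form $h$ on $X^+$ vanishes on
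$Y^+$ if and only if the rational function
$$f_h(b,t)=h\big(b^{-1}\phi(b,t)\big)$$
is constant.

Over $\C$ we have $B^+_\C=\prod\End W_\rho$ and
$X^+_\C=\bigoplus W_\rho^{m(\rho)}$. Accordingly $f_h=\sum f_\rho$, where
$f_\rho$ is homogeneous of degree $0$ and has denominator $\det b_\rho$. These
denominators are pairwise coprime. So if $f_h$ is constant, each $f_\rho$ is a
polynomial, and hence a constant. Condition (ii) allows us to apply lemma 6 to
each $f_\rho$. It follows that $f_{h\circ a}$ is constant for all $a\in B^+$.
Thus $Y^+$ is stable under $B^+$.

Next we show that $BY^+\subset Y$. Let $h$ be a rational linear form on $X$
with $h(\theta)\in\Q$. Write $Q=\sum q_jb_j$, with $b_j$ a basis of $e^-Be^+$.
By (\ref{blocks}),
$$h(y^-)=\sum_j h(b_j\theta^+)\,q_j+\big(h(\theta)-h(\theta^+)\big)\,\tau.$$
The coefficients on the right lie in the field $k$ generated by the real
logarithms of algebraic numbers. The numbers $h(y^-)$, $q_j$ and $\tau$ are
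imaginary logarithms of algebraic numbers. By conjecture 1, such logarithms are
linearly independent over $k$ as soon as they are so over $\Q$. As the $q_j$ and
$\tau$ are independent, all the coefficients must be rational. Hence $h$ and the
$h\circ b_j$ take rational values at $\theta^+$, and so they vanish on $Y^+$.
This proves that $Y$ contains $Y^++e^-Be^+Y^+$, which equals $BY^+$ by the first
part.

Let $T$ correspond to $X_0=BY^+$. We have $X_0\subset Y\subset X_0+X^-$. Both
assertions now follow from (\ref{kr}) and from $\theta\in X+Y_\R$. \eop

\noindent{\bf Proof of theorem 4(b) :} Put $K=[G,G](\R)\,S_c(\R)$. By (i), this
is a compact normal subgroup of $G(\R)$, with abelian quotient. The central group
$\Gamma_S=\Gamma\cap S(\R)^0$ is cocompact in $G(\R)$, so it has finite index in
$\Gamma$. The closure $M$ of $\Gamma_SF$ is a subgroup, $M/\Gamma_S$ is compact,
and $\overline{\Gamma F}=\Gamma M$. So $\overline{\Gamma F}$ is homogeneous with
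group $M^0$. We must show that $M^0$ is algebraic.

Let $f$ be one of a finite set of generators of $F$. It is semisimple, so it
lies in a maximal torus $SJ$ defined over $\QR$, with $J\subset[G,G]$. As
$J(\R)$ is compact, $J$ is isomorphic over $\QR$ to a power $J'$ of the norm 1
torus of $\Q(i)$. A power of $f$ is the image of an algebraic point of
$(S\times J')(\R)^0$. The torus $S\times J'$ satisfies (ii), and $\Gamma_S$ is an
arithmetic subgroup of it. The subtorus $T_f$ given by proposition 1 lies in
$S$, because the $c$-fixed cocharacters of $S\times J'$ do. Thus
$T_f(\R)^0\subset M$, and a power of $f$ lies in $\Gamma_ST_f(\R)^0K$.

Let $T$ be the product of the $T_f$. The group $\Gamma_ST(\R)^0K$ is closed and
normal, with abelian quotient. It contains a power of each generator, hence a
subgroup of finite index in $F$. Its identity component lies in $T(\R)^0K$, so
$$T(\R)^0\subset M^0\subset T(\R)^0K,\qquad\mbox{and}\qquad
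M^0=T(\R)^0\,(M^0\cap K).$$
A compact subgroup of $G(\R)$ is the group of real points of an algebraic
subgroup. Therefore $M^0$ is algebraic. \eop

\noindent{\bf Proof of theorem 4(c) :} Let $G$ be a torus of the stated form.
Then $S_c$ is isogenous to $S_2^a$, and all its subtori are defined over $\Q$.
The last displayed formula shows that $M^0$ is algebraic over $\Q$.

Conversely, suppose that conjecture 2 holds for $G$. By part (a), conditions (i)
and (ii) hold. Let $J\subset G$ be a one dimensional torus over $\QR$ with
$J(\R)$ compact. An algebraic point of infinite order in $J(\R)$ generates a
group $F$ with $L=J(\R)$. So every such $J$ is defined over $\Q$.

If $[G,G]\neq1$, choose $J$ inside $[G,G]$. The lines $\Ad(g)\Lie J$, for
$g\in G(\R)$, form a semi-algebraic set of positive dimension defined over
$\QR$. Some affine coordinate takes an irrational algebraic value on this set,
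and it does so for some $g\in G(\QR)$, as $\QR$ is real closed. Then $gJg^{-1}$
is not defined over $\Q$, a contradiction.

So $G=S$, and every line in $X^-$ is stable under $\Sigma$. Hence $X^-$ is zero,
or $\Sigma$ acts on it by a single odd quadratic character. On a $\Sigma$-stable
complement of $X^-$ the element $c$ acts trivially. This is the required
decomposition. \eop

\end{document}
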